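\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Pol}[2]{\mathcal{P}^{#1}_{#2}}
\newcommand{\topp}{\mathrm{Top}_*}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\apt}{apt}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\tPt}{\widetilde{Pt}}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
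\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\tcof}{tcof}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\title{Scissors Congruence Spectra as Bar Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klang, Kuijper, Malkiewich, Mehrle and Wittich proved that the reduced spherical scissors congruence spectra form a commutative Hopf algebra, which coacts on the Euclidean, hyperbolic and spherical ones by higher Dehn invariants. We give a short proof, by showing that all four spectra arise by base change along the augmentation of a single commutative ring spectrum.
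\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two polytopes in Euclidean, hyperbolic or spherical space are \emph{scissors congruent} if one can be cut into finitely many pieces that reassemble into the other. For each such geometry $X$, Zakharevich \cite{Zak} constructed a spectrum $K(\Pol{X}{I(X)})$ whose $\pi_0$ is the classical scissors congruence group. Malkiewich \cite{Mal} showed that it is a Thom spectrum built from the subspaces of $X$.

After volume, the main invariant of a polytope is its \emph{Dehn invariant}, which pairs each face with the angle at that face. The angle is a spherical polytope, taken modulo suspensions, and Sah \cite{Sah} organized these reduced spherical polytopes into a Hopf algebra whose coproduct is the Dehn invariant. Klang, Kuijper, Malkiewich, Mehrle and Wittich \cite{KKMMW1,KKMMW2} lifted this algebra and its comodules to the spectra
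\begin{align*}
\mathcal{E} &\simeq \bigvee_{n \geq 0} K(\Pol{E^n}{I(E^n)}), &
\mathcal{S} &\simeq \bigvee_{n \geq 0} K(\Pol{S^{n-1}}{O(n)}), \\
\mathcal{H} &\simeq \bigvee_{n \geq 0} K(\Pol{H^n}{I(H^n)}), &
\tS &\simeq \bigvee_{n \geq 0} \widetilde K(\Pol{S^{n-1}}{O(n)}),
\end{align*}
which we recall in Definition~\ref{df:spectra}. Their main result is the following pair of theorems.

\begin{lettertheorem}[{\cite[Theorem A]{KKMMW2}}]\label{thmA}
The following structures exist in the $\infty$-category of spectra:
\begin{enumerate}[(i)]
\item a commutative Hopf algebra structure on $\tS$;
\item right $\tS$-comodule algebra structures on $\mathcal{E}$ and on $\mathcal{S}$;
\item a right $\tS$-comodule structure on $\mathcal{H}$.
\end{enumerate}
\end{lettertheorem}

\begin{lettertheorem}[{\cite[Theorem B]{KKMMW1}, \cite[Theorem B]{KKMMW2}}]\label{thmB}
On $\pi_0$, the coproduct and the three coactions are the generalized Dehn invariants. The product is the Cartesian product of polytopes for $\mathcal{E}$, and the orthogonal join for $\mathcal{S}$ and $\tS$.
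\end{lettertheorem}

The original proof constructs coactions of the little intervals operad by hand, checks them against the products, and transports the result from orthogonal spectra to the $\infty$-category. The antipode comes from a separate calculation with polytope groups. In this paper we obtain all of the structure at once from a formula for the four spectra. Isometry groups are discrete throughout.

\begin{lettertheorem}\label{thmC}
The spectrum $R = \bigvee_{n \geq 0} (\Sph^{-\R^n})_{hO(n)}$ is an augmented commutative ring spectrum, and
\begin{align*}
\mathcal{E} &\simeq \Big(\bigvee_{n \geq 0} (\Sph^{-\R^n})_{hI(E^n)}\Big) \sma_R \Sph, &
\mathcal{S} &\simeq \Big(\bigvee_{n \geq 0} \Sigma^\infty_+ BO(n)\Big) \sma_R \Sph, \\
\mathcal{H} &\simeq \Big(\bigvee_{n \geq 0} (\Sigma\Sph^{-\R^{1,n}})_{hI(H^n)}\Big) \sma_R \Sph, &
\tS &\simeq \Sph \sma_R \Sph.
\end{align*}
The wedges in the top row are commutative $R$-algebras, and the remaining wedge is an $R$-module.
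\end{lettertheorem}

The reason is that a flag of subspaces is the same thing as an ordered orthogonal decomposition, so the Tits complexes are bar constructions, simplex by simplex. Theorem~\ref{thmA} is then formal: $\Spec(\Sph \sma_R \Sph)$ is the loop group of $\Spec R$ at the augmentation, and a loop group acts on fibers. This argument occupies Sections~\ref{sec:formal} and~\ref{sec:bar}. It uses no result of \cite{KKMMW1,KKMMW2}, not even for part (i).

In Section~\ref{sec:dehn} we compute the resulting coaction and find that it is the higher Dehn invariant of \cite{KKMMW2}. In Section~\ref{sec:apartments} we deduce Theorem~\ref{thmB}, with one calculation of the Dehn invariant for all four spectra. The Solomon--Tits theorem enters only there, to identify $\pi_0$ with a group of polytopes.

Several ingredients come from earlier work. From \cite{KKMMW1,KKMMW2} we take the use of Day convolution over a groupoid of vector spaces, the step function notation, and the method of computing the Dehn invariant by subdividing a cube. The Hopf algebra structure on the bar construction of an augmented commutative algebra is standard. It is also known that the bar construction of a constant functor under Day convolution is a splitting complex \cite{GKRW}, and for general linear groups the Tits building is described as a bar construction in \cite[\S4]{KRS}. Within scissors congruence, the closest precedents for Theorem~\ref{thmC} are Cathelineau's use of bar and cobar constructions \cite{Cat}, and the theorem of Campbell and Zakharevich \cite{CZ} that the cube of iterated Dehn invariants has the homotopy orbits of a sphere as its total cofiber. Theorem~\ref{thmC} can be viewed as a Koszul dual counterpart of the latter. Our contribution is this formula and its use in proving Theorem~\ref{thmA}.

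\subsection*{AI Declaration}
This paper was written by an AI system.

\section{Geometries and scissors congruence spectra}\label{sec:geometries}

This section recalls the objects that appear in the theorems. We write $\topp$ for the category of well-pointed compactly generated spaces and $\Sp$ for the $\infty$-category of spectra. For a vector space $V$, the sphere $S^V$ is its one-point compactification and $\Sph^{-V}$ is the dual spectrum. We regard $S^1$ as the compactification of either $\R$ or $(0,\infty)$, with the increasing orientation.

\subsection{Geometries}

\begin{definition}
A \emph{geometry} $X$ with \emph{ambient space} $W$ is one of the following.
\begin{itemize}
\item Spherical: the unit sphere in an inner product space $W$, which may be zero.
\item Euclidean: an affine hyperplane in $W$ that misses the origin, with an inner product on the parallel linear hyperplane $V$.
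\item Hyperbolic: one of the two sheets of $\{q=-1\}$, where $q$ is a nondegenerate quadratic form on $W$ with exactly one negative direction.
\end{itemize}
The isometry group $I(X) \leq \GL(W)$ is respectively $O(W)$, $V \rtimes O(V)$, and the stabilizer of the sheet $X$ in $O(W)$.
\end{definition}

Let $L(W)$ be the poset of all linear subspaces of $W$ in the spherical case, and of those that meet $X$ in the other two cases. Each $U \in L(W)$ is the ambient space of the geometry $U \cap X$. Write $W \ominus U$ for the orthogonal complement of $U$, which in the Euclidean case means that of $U \cap V$ in $V$. It is always positive definite, and $W = U \oplus (W \ominus U)$.

\subsection{Tits complexes}

Let $L$ be a poset with greatest element $\top$, and let $N \colon L \to \topp$ be a functor. Its \emph{total cofiber} is the quotient of based Bousfield--Kan homotopy colimits
\begin{equation}\label{eq:tcof}
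\tcof_L N = \Big(\hocolim_{L} N\Big) \Big/ \Big(\hocolim_{L \setminus \{\top\}} N\Big)
= \Big|\, [p] \mapsto \bigvee_{U_0 \leq \dots \leq U_p = \top} N(U_0) \,\Big|.
\end{equation}
The face $d_i$ deletes $U_i$, and $d_0$ also applies $N(U_0) \to N(U_1)$. A chain that no longer ends at $\top$ goes to the basepoint.

Following \cite[\S2.3]{KKMMW1}, we record barycentric coordinates $(t_0,\dots,t_p)$ on the simplex $U_0 \leq \dots \leq U_p$ as the increasing step function $f \colon (0,1) \to L$ that equals $U_i$ on an interval of length $t_i$. Values at jumps are ignored, and $f(0)$ and $f(1)$ denote the first and last values. A point of $\tcof_L N$ is then a pair $(x,f)$ with $x \in N(f(0))$. It is the basepoint if $x = *$ or $f(1) \neq \top$. When $x$ is given over an element below $f(0)$, we push it forward without comment.

\begin{definition}\label{df:tits}
Set $\one(U) = S^0$ for $U=0$ and $\one(U) = *$ otherwise. In the spherical case, define
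\[ D(W) = \tcof_{U \in L(W)} S^U, \qquad \tD(W) = \tcof_{U \in L(W)} \one(U). \]
In the Euclidean and hyperbolic cases, use constant functors to define
\[ \ST(X) = \tcof_{L(W)} S^0, \qquad D(W) = \tcof_{L(W)} S^1 = S^1 \sma \ST(X). \]
\end{definition}

In \cite{KKMMW2}, the spherical $D(W)$ is called $\Sigma\!\PT(W)$. The other two spaces $D(W)$, and $\tD(W)$, are called $\Sigma\!\ST(W)$.

\begin{definition}\label{df:spectra}
The spectra $\mathcal{E}$, $\mathcal{H}$ and $\mathcal{S}$ are the wedges
\[ \bigvee_{n \geq 0} \big(\Sph^{-W} \sma D(W)\big)_{hI(X)} \]
for $X = E^n$, $H^n$ and $S^{n-1}$ respectively. The spectrum $\tS$ is defined like $\mathcal{S}$, with $\tD$ in place of $D$.
\end{definition}

This is \cite[Definition 5.1]{KKMMW2}. The summands agree with the $K$-theory spectra of the introduction by \cite[Theorems 1.7 and 1.9]{Mal}.

In the Euclidean case, $(p,\lambda,v) \mapsto (p,\lambda p+v)$ is an equivariant homeomorphism $X_+ \sma S^1 \sma S^V \cong X_+ \sma S^W$, as observed in \cite[\S5]{KKMMW2}. Since $X$ is contractible, this gives an equivalence of spectra with $I(X)$-action
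\begin{equation}\label{eq:tangent}
\Sph^{-W} \sma D(W) \simeq \Sph^{-V} \sma \ST(X).
\end{equation}

\subsection{The classical Dehn invariant}

A basis $v_1,\dots,v_m$ of $W$ consisting of positive multiples of points of $X$ spans a cone, which meets $X$ in a \emph{simplex} $[v_1,\dots,v_m]$. The \emph{polytope group} $\Pt(W)$ is generated by simplices, subject to $[P] = \sum_i [P_i]$ whenever $P$ is a finite union of simplices $P_i$ with disjoint interiors. In particular $\Pt(0) = \Z$. A convex polytope defines an element of $\Pt(W)$ by triangulation. In the spherical case, $\tPt(W)$ is the quotient by the sums $[v_1,\dots,v_{m-1},v] + [v_1,\dots,v_{m-1},-v]$ with $v$ orthogonal to the other vectors. The classical scissors congruence groups are the $I(X)$-coinvariants of these groups.

For $J \subseteq \{1,\dots,m\}$, let $U_J$ be the span of the $v_i$ with $i \in J$, and let $\pr_J \colon W \to W \ominus U_J$ be the projection along $U_J$. The \emph{generalized Dehn invariant} is
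\begin{equation}\label{eq:classical}
[v_1,\dots,v_m] \longmapsto \sum_J\, [v_i : i \in J] \otimes [\pr_J v_j : j \notin J]
\ \in \bigoplus_{U \in L(W)} \Pt(U) \otimes \tPt(W \ominus U).
\end{equation}
The subset $J = \varnothing$ is included only in the spherical case. The same formula with $\tPt$ throughout is Sah's coproduct.

\section{Hopf algebras and comodules from an augmentation}\label{sec:formal}

Here we prove the standard formal statement that supplies all of the coherences. Let $(\C,\otimes,\one)$ be a stable presentably symmetric monoidal $\infty$-category.

\begin{definition}
A \emph{commutative Hopf algebra} in $\C$ is an associative coalgebra $H$ in $\CAlg(\C)$ whose shear map $(\mu \otimes \id)(\id \otimes \delta)$ is an equivalence. A \emph{comodule algebra} over $H$ is a right $H$-comodule in $\CAlg(\C)$. A \emph{comodule} is a right comodule in $\C$ over the underlying coalgebra.
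\end{definition}

These are the notions used in \cite{KKMMW2}, and symmetric monoidal functors preserve them.

\begin{proposition}\label{prop:formal}
Let $\epsilon \colon A \to \one$ be a map of commutative algebras in $\C$.
\begin{enumerate}[(i)]
\item $H = \one \otimes_A \one$ is a commutative Hopf algebra.
\item If $M$ is a commutative $A$-algebra, then $M \otimes_A \one$ is an $H$-comodule algebra.
\item If $M$ is an $A$-module, then $M \otimes_A \one$ is an $H$-comodule.
\end{enumerate}
The coaction, and for $M = \one$ the coproduct, is the composite
\begin{equation}\label{eq:coaction}
M \otimes_A \one \xleftarrow{\ \simeq\ } M \otimes_A A \otimes_A \one \xrightarrow{\ \epsilon\ } M \otimes_A \one \otimes_A \one \simeq (M \otimes_A \one) \otimes (\one \otimes_A \one).
\end{equation}
\end{proposition}

\begin{proof}
Work in $\CAlg(\C)^{\op}$, and write $\Spec B$ for the object corresponding to $B$. The tensor product is the categorical product there \cite[Proposition 3.2.4.7]{HA}, and fiber products are relative tensor products. So algebras and modules in $\CAlg(\C)^{\op}$ are the same as monoid objects and action objects in the simplicial sense \cite[Propositions 2.4.2.5, 4.1.2.10 and 4.2.2.9]{HA}.

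The augmentation is a map $* \to \Spec A$ from the terminal object. Its \v{C}ech nerve $G_\bullet$ is a groupoid object \cite[Proposition 6.1.2.11]{HTT} with $G_0 = *$ and $G_1 = \Spec H$. It is therefore a monoid object with invertible shear map, which proves (i).

For (ii), put $Y_\bullet = \Spec M \times_{\Spec A} G_\bullet$. By pasting pullbacks, the initial vertex and the projection to $G_n$ give an equivalence $Y_n \simeq Y_0 \times G_n$. This says that $Y_\bullet \to G_\bullet$ is a right action of $G_1$ on $Y_0 = \Spec(M \otimes_A \one)$, and it is natural in $M$. The action map is $d_0 \colon Y_0 \times G_1 \simeq Y_1 \to Y_0$. On algebras it inserts the middle factor of $M \otimes_A \one \otimes_A \one$, which is \eqref{eq:coaction}. For $M = \one$ it is the multiplication $G_2 \to G_1$.

For (iii), apply (ii) to the map $A \to A \oplus M$ into the trivial square-zero extension. This gives a map of comodules $\one \to \one \oplus (M \otimes_A \one)$. Colimits of comodules are computed in $\C$, by \cite[Corollary 4.2.3.3]{HA} applied to $\C^{\op}$, so the cofiber $M \otimes_A \one$ is a comodule. The projection onto it has a section in $\C$, and \eqref{eq:coaction} is natural in the module $M$, so the coaction is again \eqref{eq:coaction}.
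\end{proof}

\section{The Tits complexes as bar constructions}\label{sec:bar}

We now choose the algebra $A$ and its modules, and prove Theorems~\ref{thmA} and~\ref{thmC}.

\subsection{Diagrams on quadratic spaces}

Let $\Quad$ be the groupoid of finite-dimensional real vector spaces with a nondegenerate quadratic form. It is symmetric monoidal under orthogonal sum. Call an object \emph{positive} if it is positive definite, and \emph{Lorentzian} if it has exactly one negative direction.

Give $\Fun(\Quad,\topp)$ and $\Fun(\Quad,\Sp)$ the Day convolution product \cite[\S2.2.6]{HA}. The groupoid of decompositions $U \oplus U' \cong V$ is equivalent to the set of nondegenerate subspaces of $V$, so in both categories
\begin{equation}\label{eq:day}
(F \boxtimes G)(V) = \bigvee_{U \subseteq V \text{ nondegenerate}} F(U) \sma G(U^\perp).
\end{equation}
The unit is the functor $\one$ of Definition~\ref{df:tits}.

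\begin{lemma}\label{lem:thom}
Both of the functors
\[ \Fun(\Quad,\topp) \xrightarrow{\ \Sigma^\infty\ } \Fun(\Quad,\Sp) \xrightarrow{\ \Th\ } \Sp, \qquad \Th(F) = \colim_{V \in \Quad} \Sph^{-V} \sma F(V), \]
are symmetric monoidal, and $\Th$ preserves colimits.
\end{lemma}

\begin{proof}
Composition with the symmetric monoidal functor $\Sigma^\infty \colon \topp \to \Sp$ is lax symmetric monoidal for Day convolution. It is strong by \eqref{eq:day}, since $\Sigma^\infty$ preserves wedges.

The functor $V \mapsto \Sigma^\infty S^V$ is symmetric monoidal with invertible values, so its dual $V \mapsto \Sph^{-V}$ is a symmetric monoidal functor $\Quad^{\op} \to \Sp$. By the universal property of Day convolution \cite[\S4.8.1]{HA}, the colimit-preserving extension of this functor to $\Fun(\Quad,\Sp)$ is symmetric monoidal. That extension is the coend of $\Sph^{-V} \sma F(V)$, which over a groupoid is $\Th(F)$.
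\end{proof}

Explicitly, $\Th(F)$ is the wedge of the spectra $(\Sph^{-V} \sma F(V))_{hO(V)}$ over the isometry classes of $V$. We omit $\Sigma^\infty$ from the notation.

\subsection{The algebra and its modules}

For a set $Y$, let $EY$ be the realization of the simplicial set $[k] \mapsto Y^{k+1}$. It is contractible if $Y$ is nonempty, and $E(Y \times Y') = EY \times EY'$. For a vector space $V$, let $BV = EV/V$ be the classifying space of its discrete additive group.

\begin{construction}\label{constr:modules}
Define four functors $\Quad \to \topp$ by
\begin{align*}
A(V) &= S^0, \quad M_S(V) = S^V, \quad M_E(V) = BV_+ && \text{for $V$ positive,} \\
M_H(V) &= S^1 \sma \big(\pi_0\{q=-1\}\big)_+ && \text{for $V$ Lorentzian,}
\end{align*}
and by $*$ in all other cases. The homeomorphisms
\[ S^0 \sma S^0 \cong S^0, \qquad S^U \sma S^{U'} \cong S^{U \oplus U'}, \qquad BU \times BU' \cong B(U \oplus U') \]
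make $A$, $M_S$ and $M_E$ into strictly commutative algebras under $\boxtimes$. The inclusions $0 \subseteq V$ give algebra maps $A \to M_S$ and $A \to M_E$. Collapsing $A(V)$ for $V \neq 0$ gives an augmentation $\epsilon \colon A \to \one$. Finally, the inclusions $U \subseteq U \oplus U'$, for $U$ Lorentzian and $U'$ positive, make $M_H$ into an $A$-module. Its square-zero extension is the strictly commutative algebra $A \vee M_H$.
\end{construction}

For $V \in \Quad$, let $L(V)$ be the poset of nondegenerate subspaces whose orthogonal complement is positive. If $V$ is positive these are all subspaces, and if $V$ is Lorentzian they are the subspaces that contain a negative vector. So the notation agrees with Section~\ref{sec:geometries}.

An $A$-module $M$ restricts to a functor on $L(V)$, using the action maps $M(U) = M(U) \sma A(U' \ominus U) \to M(U')$ for $U \subseteq U'$. Let $\overline M$ be the realization of the simplicial bar construction
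\[ B_p(M,A,\one) = M \boxtimes A^{\boxtimes p} \boxtimes \one. \]
Its degeneracies are inclusions of wedge summands, so its realization is a homotopy colimit. Hence $\overline M$ represents $M \otimes_A \one$ in $\Fun(\Quad,\Sp)$.

\begin{lemma}\label{lem:bar}
There is a natural homeomorphism $\overline M(V) \cong \tcof_{L(V)} M$.
\end{lemma}

\begin{proof}
By \eqref{eq:day}, $B_p(M,A,\one)(V)$ is the wedge of the spaces $M(V_0)$ over the orthogonal decompositions $V = V_0 \oplus \dots \oplus V_p$ with $V_1,\dots,V_p$ positive. The partial sums $U_i = V_0 \oplus \dots \oplus V_i$ identify these decompositions with the chains $U_0 \subseteq \dots \subseteq U_p = V$ in $L(V)$.

For $i<p$, the face $d_i$ merges $V_i$ with $V_{i+1}$, which deletes $U_i$, and $d_0$ also acts on $M(U_0)$. The face $d_p$ applies $\epsilon$ to the last factor, so it gives the basepoint unless $U_{p-1} = V$. The degeneracies insert a zero summand, which repeats a subspace. This is the simplicial space \eqref{eq:tcof}.
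\end{proof}

\begin{proposition}\label{prop:identify}
There are equivalences
\[ \Th(\overline{\one}) \simeq \tS, \qquad \Th(\overline{M_S}) \simeq \mathcal{S}, \qquad \Th(\overline{M_H}) \simeq \mathcal{H}, \qquad \Th(\overline{M_E}) \simeq \mathcal{E}. \]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:bar}. Members of $L(V)$ have as many negative directions as $V$. So $\overline{M_H}$ is supported on Lorentzian spaces, and the other three functors on positive spaces.

For $V$ positive, $\overline{\one}(V) = \tD(V)$ and $\overline{M_S}(V) = D(V)$ by definition. This gives the first two equivalences.

For $V$ Lorentzian, $\overline{M_H}(V)$ is a wedge of two copies of $D(V)$, one for each sheet. The group $O(V)$ permutes the sheets transitively, and the stabilizer of a sheet $X$ is $I(X)$. This gives the third equivalence.

For the fourth, let $V$ be positive, and let $X$ be $V$ regarded as a Euclidean geometry. Put
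\[ Q(X) = \tcof_{Y \subseteq X} EY_+, \]
where $Y$ runs over the nonempty affine subspaces. Collapsing each $EY$ gives an $I(X)$-equivariant map $Q(X) \to \ST(X)$ that is a homotopy equivalence. The translation group $V$ permutes the non-basepoint cells of $Q(X)$ freely. A flag $Y_0 \subseteq \dots \subseteq Y_p$ is determined by $Y_0$ and the flag of directions $U_0 \subseteq \dots \subseteq U_p$, and
\[ \Big(\coprod_{Y_0 \text{ with direction } U_0} EY_0\Big)\Big/ V = EU_0/U_0 = BU_0. \]
Therefore $\ST(X)_{hV} \simeq Q(X)/V = \overline{M_E}(V)$, compatibly with the action of $O(V)$. Translations act trivially on $\Sph^{-V}$, so
\[ \big(\Sph^{-V} \sma \overline{M_E}(V)\big)_{hO(V)} \simeq \big(\Sph^{-V} \sma \ST(X)\big)_{hI(X)}. \]
By \eqref{eq:tangent}, these are the summands of $\mathcal{E}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmC}]
Apply Proposition~\ref{prop:formal} in $\Fun(\Quad,\Sp)$. It makes $\overline{\one}$ a commutative Hopf algebra, $\overline{M_E}$ and $\overline{M_S}$ comodule algebras, and $\overline{M_H}$ a comodule. The symmetric monoidal functor $\Th$ carries these structures to the spectra in Proposition~\ref{prop:identify}. This proves Theorem~\ref{thmA}.

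Since $\Th$ also preserves colimits, $\Th(\overline M) \simeq \Th(M) \sma_{\Th(A)} \Sph$. By inspection $\Th(A) = R$, and $\Th(M_E)$, $\Th(M_S)$ and $\Th(M_H)$ are the three wedges in Theorem~\ref{thmC}.
\end{proof}

\section{The higher Dehn invariant}\label{sec:dehn}

Next we make the product and coaction explicit. For a step function $f$, write $f'(s) = f(s/2)$ and $f''(s) = f((1+s)/2)$ for its two halves. Set
\begin{equation}\label{eq:cut}
\delta(x,f) =
\begin{cases}
\big((x,f'),\ f'' \ominus U\big) & \text{if $f$ is constant near $1/2$, with value $U$,} \\
* & \text{if $f$ jumps at $1/2$.}
\end{cases}
\end{equation}
Here $f'' \ominus U$ is the step function $s \mapsto f''(s) \ominus U$.

\begin{proposition}\label{prop:formulas}
Let $M$ be one of $\one$, $M_S$, $M_E$, $M_H$. Up to homotopy in $\Fun(\Quad,\Sp)$, the coaction on $\overline M$ is the map
\[ \delta \colon \overline M(V) \to \bigvee_{U \in L(V)} \overline M(U) \sma \overline{\one}(V \ominus U) \]
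given by \eqref{eq:cut}. In the first three cases the product is $(x,f) \cdot (y,g) = (xy, f \oplus g)$.
\end{proposition}

\begin{proof}
When $M$ is a commutative $A$-algebra, the product on $M \otimes_A \one$ is the realization of the levelwise product on $B_\bullet(M,A,\one)$. This multiplies the coefficients and adds two flags term by term. The homeomorphism $|K| \sma |K'| \cong |K \sma K'|$ pairs step functions pointwise, which gives the product formula.

For the coaction, let $N$ be $A$ or $\one$, and model $M \otimes_A N \otimes_A \one$ by the realization $Z(N)$ of the bisimplicial object
\[ (p,q) \mapsto M \boxtimes A^{\boxtimes p} \boxtimes N \boxtimes A^{\boxtimes q} \boxtimes \one. \]
Then $Z(\one) = \overline M \boxtimes \overline{\one}$. As in Lemma~\ref{lem:bar}, the $(p,q)$-simplices of $Z(A)(V)$ are indexed by chains
\[ U_0 \subseteq \dots \subseteq U_p \subseteq U'_0 \subseteq \dots \subseteq U'_q = V, \]
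with coefficient in $M(U_0)$. So a point of $Z(A)(V)$ is a triple $(x,f,g)$, where $f$ and $g$ are step functions with $f(1) \subseteq g(0)$. The map $\epsilon \colon Z(A) \to Z(\one)$ sends it to $((x,f), g \ominus f(1))$ if $f(1) = g(0)$, and to the basepoint otherwise.

For $0 \leq \lambda \leq 1/2$, define $c_\lambda \colon Z(A) \to \overline M$ by running through $f$ on $(0,\lambda)$ and through $g$ on $(\lambda,1)$. On cells this is the map
\[ \Delta^p \times \Delta^q \to \Delta^{p+q+1}, \qquad (s,t) \mapsto (\lambda s, (1-\lambda)t), \]
so $c_\lambda$ is a homotopy. The map $c_0(x,f,g) = (x,g)$ is the equivalence in \eqref{eq:coaction}.

The map $c_{1/2}$ has the section $\sigma(x,f) = (x,f',f'')$. This is continuous: a simplex $U_0 \subseteq \dots \subseteq U_n$ is covered by the closed sets
\[ t_0 + \dots + t_{p-1} \leq 1/2 \leq t_0 + \dots + t_p, \qquad 0 \leq p \leq n, \]
and on the $p$th of these $\sigma$ is an affine map to the cell $\Delta^p \times \Delta^{n-p}$ indexed by $(U_0,\dots,U_p;\,U_p,\dots,U_n)$. Thus $c_0\sigma \simeq c_{1/2}\sigma = \id$, naturally in $V$. So $\sigma$ is inverse to $c_0$, and \eqref{eq:coaction} is $\epsilon\sigma = \delta$.
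\end{proof}

\begin{corollary}\label{cor:formulas}
In terms of Definition~\ref{df:spectra}, the coactions are induced on desuspended homotopy orbits by the equivariant maps
\[ \delta \colon D(W) \to \bigvee_{U \in L(W)} D(U) \sma \tD(W \ominus U) \]
given by \eqref{eq:cut}, and likewise the coproduct with $\tD$ throughout. The spherical products are induced by pointwise direct sum. Under \eqref{eq:tangent}, the Euclidean product is induced by the pointwise Cartesian product $\ST(X) \sma \ST(X') \to \ST(X \times X')$.
\end{corollary}

\begin{proof}
The spherical cases are Proposition~\ref{prop:formulas} itself. So is the hyperbolic case, because $\delta$ preserves the label that records the sheet.

In the Euclidean case, the formulas for $\delta$ and the product also define maps on $Q(X)$ and on $\ST(X)$. They commute with both arrows in $\ST(X) \leftarrow Q(X) \to \overline{M_E}(V)$. It remains to suspend $\delta$ once. The equivalences \eqref{eq:tangent} for $W$ and $U$ are compatible with $W = U \oplus (W \ominus U)$, since the point $p$ that defines them may be restricted to the contractible subspace $U \cap X$.
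\end{proof}

\begin{remark}
Formula \eqref{eq:cut} is the operation that \cite[Construction 7.1]{KKMMW2} assigns to the pair of little intervals $[0,1/2]$, $[1/2,1]$. So our coactions are the higher Dehn invariants of that paper as maps of spectra. We do not compare the two systems of higher coherences, which is not needed for either theorem.
\end{remark}

\section{The Dehn invariant and products on apartments}\label{sec:apartments}

It remains to prove Theorem~\ref{thmB}. We attach a homotopy class to each convex polytope and evaluate the maps of Corollary~\ref{cor:formulas} on it.

\subsection{Apartment classes}

By a \emph{convex polytope} we mean $P = C_P \cap X$, where $C_P \subseteq W$ is a full-dimensional cone that contains no line and is spanned by finitely many points of $X$. Each face $F \leq P$ has a cone $C_F$ and a linear span $\langle F \rangle$. We include the empty face, with $C_\varnothing = 0$.

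\begin{construction}\label{constr:apt}
Write $C_F^+$ for the one-point compactification of $C_F$, and put $D(P) = \tcof_{F \leq P} C_F^+$. The spaces $C_F^+$ are subcomplexes of $C_P^+$ and are closed under intersection. Hence $(x,f) \mapsto x$ is an equivalence $D(P) \to C_P^+/\partial C_P^+$. The collapse $S^W \to C_P^+/\partial C_P^+$ is also an equivalence, so $D(P) \simeq S^W$.

Taking spans gives a map $D(P) \to D(W)$. On coefficients it is the inclusion $C_F^+ \subseteq S^{\langle F \rangle}$ in the spherical case. In the other two cases it is the radial coordinate $C_F^+ \to S^1$, $\lambda p \mapsto \lambda$ for $p \in F$, and step functions that start at the empty face go to the basepoint. The composite $S^W \simeq D(P) \to D(W)$ defines the \emph{apartment class}
\[ \apt(P) \in \pi_0(\Sph^{-W} \sma D(W)). \]
In the spherical case, the maps $S^U \to \one(U)$ that collapse $S^U$ for $U \neq 0$ carry it to a reduced apartment class in $\pi_0(\Sph^{-W} \sma \tD(W))$. By naturality, $g \cdot \apt(P) = \apt(gP)$ for $g \in I(X)$.
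\end{construction}

For a simplex there is a formula that is the same in every geometry.

\begin{lemma}\label{lem:cube}
Let $P = [v_1,\dots,v_m]$, and identify its faces with subsets of $\{1,\dots,m\}$. For $t = \sum_i t_i v_i \in W$, put
\[ x_t = \sum_i \max(t_i,0)\, v_i, \qquad f_t(s) = \{\, i : t_i > -s \,\}. \]
Then $t \mapsto (x_t,f_t)$ represents the equivalence $S^W \simeq D(P)$.
\end{lemma}

\begin{proof}
The vector $x_t$ lies in the cone on $f_t(0) = \{i : t_i \geq 0\}$. The pair $(x_t,f_t)$ is the basepoint if some $t_i \leq -1$. The region where all $t_i \geq -1$ is covered by finitely many closed sets, one for each ordering of the numbers $t_1,\dots,t_m,0$. On each of them the map is affine into some $C_F \times \Delta^p$, and $x_t \to \infty$ as $t \to \infty$. So it is a continuous based map on $S^W$.

Its composite to $C_P^+/\partial C_P^+$ is $t \mapsto x_t$. This equals $t$ when all $t_i > 0$ and is the basepoint otherwise, so it is the collapse.
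\end{proof}

\begin{lemma}\label{lem:additive}
If $\mathcal{T}$ is a triangulation of a convex polytope $P$, then $\apt(P)$ is the sum of the classes $\apt(\tau)$ of its top-dimensional simplices.
\end{lemma}

\begin{proof}
Let $Z$ be the homotopy colimit of the $C_\tau^+$ over all $\tau \in \mathcal{T}$, including the empty simplex, modulo the homotopy colimit over those in $\partial P$. Then $Z \simeq C_P^+/\partial C_P^+$. Let $F(\tau)$ be the smallest face of $P$ containing $\tau$.

The poset maps $\tau \mapsto \langle \tau \rangle$ and $\tau \mapsto \langle F(\tau) \rangle$ induce two maps $Z \to D(W)$. They are homotopic, because $\langle \tau \rangle \subseteq \langle F(\tau) \rangle$ and both are proper when $\tau \subseteq \partial P$. The first factors through the pinch map to the wedge of the $D(\tau)$ over the top-dimensional simplices, so it represents $\sum \apt(\tau)$. The second factors through $D(P)$ and represents $\apt(P)$.
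\end{proof}

We now recall the classical input. For a nonempty geometry $X$, put
\[ \PT(X) = \tcof_{0 \neq U \in L(W)} (U \cap X)_+, \qquad \ST(X) = \tcof_{0 \neq U \in L(W)} S^0, \qquad D'(P) = \tcof_{\varnothing \neq F \leq P} F_+. \]
As before, $D'(P) \to P/\partial P$ is an equivalence, and taking spans gives maps $D'(P) \to \PT(X) \to \ST(X)$.

\begin{theorem}[Solomon--Tits; {\cite[Chapters 2 and 3]{Dup}, \cite[\S2]{Mal}}]\label{thm:ST}
Let $X$ be an oriented geometry of dimension $d \geq 0$. Then $\PT(X)$ and $\ST(X)$ are homotopy equivalent to wedges of $d$-spheres. Sending a simplex $P$ to the image of the fundamental class of $D'(P)$ gives an isomorphism $\Pt(W) \cong \widetilde H_d(\PT(X))$, and in the spherical case an isomorphism $\tPt(W) \cong \widetilde H_d(\ST(X))$.
\end{theorem}

\begin{corollary}\label{cor:pi0}
The spectra $\Sph^{-W} \sma D(W)$ and $\Sph^{-W} \sma \tD(W)$ are wedges of copies of $\Sph$. Apartment classes identify their groups $\pi_0$ equivariantly with $\Pt(W)$ and $\tPt(W)$, respectively.
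\end{corollary}

\begin{proof}
This is clear for $W = 0$. Otherwise, polar coordinates $\lambda p \mapsto (\lambda,p)$ give an equivalence
\begin{equation}\label{eq:polar}
D(P) \to S^1 \sma D'(P)
\end{equation}
that covers the homeomorphism $C_P^+/\partial C_P^+ \cong S^1 \sma P/\partial P$. In the Euclidean and hyperbolic cases $\PT(X) \simeq \ST(X)$, and $D(P) \to D(W)$ factors through \eqref{eq:polar}. So the claim is the suspension of Theorem~\ref{thm:ST}.

In the spherical case, polar coordinates also give a map $D(W) \to S^1 \sma \PT(X)$ compatible with \eqref{eq:polar}. It collapses the subspace $\tcof_{L(W)} S^0$, which is contractible because $L(W) \setminus \{W\}$ has a least element. So it is an equivalence, and we conclude in the same way.

Finally, $\tD(W) \cong S^1 \sma \ST(X)$. By Lemma~\ref{lem:cube}, the reduced apartment of a simplex is the cube $J \mapsto U_J$ modulo its boundary. Its homology class is the alternating sum of the complete flags spanned by the $v_i$. Up to a sign that depends only on $\dim W$, this is the suspension of the class in Theorem~\ref{thm:ST}.
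\end{proof}

\subsection{The Dehn invariant}

\begin{proposition}\label{prop:dehn}
For each of the four spectra, the map $\delta$ of Corollary~\ref{cor:formulas} acts on apartment classes by formula \eqref{eq:classical}.
\end{proposition}

\begin{proof}
Let $P = [v_1,\dots,v_m]$, and let $a(t) = (x_t, \langle f_t \rangle)$ be the representative of $\apt(P)$ from Lemma~\ref{lem:cube}. The stable class of $\delta a$ is the sum of its components in the wedge. By \eqref{eq:cut}, only the components at the subspaces $U_J$ can be nonconstant, and the one at $U_J$ is supported on
\[ \Omega_J = \{\, t : t_i > -1/2 \text{ for } i \in J, \ \ t_j < -1/2 \text{ for } j \notin J \,\}. \]
In the Euclidean and hyperbolic cases $J = \varnothing$ contributes nothing, because $x_t = 0$ on $\Omega_\varnothing$.

Fix $J$. Let $a'$ be the representative for $[v_i : i \in J]$, and $a''$ the reduced representative for $[\pr_J v_j : j \notin J]$. Define $h \colon W \to U_J \oplus (W \ominus U_J)$ by $h(t) = (t',t'')$, where
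\[ t' = \sum_{i \in J} \min(t_i,2t_i)\, v_i, \qquad t'' = \sum_{j \notin J} (2t_j+1) \pr_J v_j. \]
We claim that the component of $\delta a$ at $U_J$ equals $(a' \sma a'') \circ h$. For $t \in \Omega_J$, this follows from the identities
\[ x_t = x_{t'}, \qquad x_{t''} = 0, \qquad f_t\big(\tfrac{s}{2}\big) = f_{t'}(s), \qquad f_t\big(\tfrac{1+s}{2}\big) = J \cup f_{t''}(s). \]
For $t \notin \Omega_J$, either some coordinate of $t'$ is at most $-1$, or some coordinate of $t''$ is at least $0$. In the first case $f_{t'}(1)$ is a proper face, so $a'(t') = *$. In the second case $f_{t''}(0) \neq \varnothing$, so $a''(t'') = *$. This proves the claim.

The map $h$ applies an increasing homeomorphism of $\R$ to each coordinate, and then a linear map that is the identity on $U_J$ and on $W/U_J$. So it has degree one on $S^W$, and the component at $U_J$ is the $J$th term of \eqref{eq:classical}.
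\end{proof}

\subsection{The products}

\begin{proposition}\label{prop:product}
For simplices $P$ and $P'$, the product $\apt(P) \cdot \apt(P')$ is $\apt(P * P')$ in the two spherical cases, and $\apt(P \times P')$ in the Euclidean case.
\end{proposition}

\begin{proof}
In the spherical cases, the faces of $P * P'$ are the joins $F * F'$, and $C_{F * F'} = C_F \times C_{F'}$. The pointwise join of step functions therefore gives a map $D(P) \sma D(P') \to D(P * P')$. It covers the evident homeomorphism
\[ C_P^+/\partial C_P^+ \sma C_{P'}^+/\partial C_{P'}^+ \cong C_{P*P'}^+/\partial C_{P*P'}^+, \]
so it corresponds to the identity of $S^{W \oplus W'}$. After taking spans it becomes the product of Corollary~\ref{cor:formulas}, and the formula follows.

In the Euclidean case, the derivative of $(\lambda,p) \mapsto \lambda p$ at $(1,p)$ is the splitting $\R \oplus V \cong W$ used in \eqref{eq:tangent}. So by \eqref{eq:polar}, the class of any convex polytope $P$ corresponds under \eqref{eq:tangent} to
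\[ S^V \simeq P/\partial P \simeq D'(P) \to \ST(X). \]
The nonempty faces of $P \times P'$ are the products $F \times F'$. Hence the pointwise product gives a map $D'(P) \sma D'(P') \to D'(P \times P')$ that covers $P/\partial P \sma P'/\partial P' \cong (P \times P')/\partial(P \times P')$. It corresponds to the identity of $S^{V \oplus V'}$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a connective spectrum $Z$ with an action of a group $G$, we have $\pi_0(Z_{hG}) = (\pi_0 Z)_G$. So Corollary~\ref{cor:pi0} identifies $\pi_0$ of each of the four spectra with the sum of the corresponding classical scissors congruence groups. By Lemma~\ref{lem:additive}, the class of any convex polytope $P$ corresponds to $\apt(P)$. Simplices generate these groups, so Propositions~\ref{prop:dehn} and~\ref{prop:product} complete the proof.
\end{proof}

\end{document}
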